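\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\para}{\par\medskip\refstepcounter{theorem}%
  \noindent{\bf(\thetheorem)}\ }

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Qch}{Qch}
\DeclareMathOperator{\Refl}{Ref}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}

\title{Reflexive modules and almost principal fiber bundles.\\
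A proof by finite intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hashimoto proved that an enriched rational almost principal bundle
between locally Krull schemes induces an equivalence of the categories
of equivariant reflexive modules, and an isomorphism of the equivariant
class groups. We give a short proof in the same generality, with no
Noetherian, quasi-compactness or separation hypothesis. It uses only
basic properties of Krull domains and ordinary faithfully flat descent.
We write a reflexive module as a finite intersection of free modules
over localizations of the ring. This expression survives every flat
base change, and the group actions can then be transferred by descending
a single homomorphism.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\para
Modules on the base of a principal bundle are the same as equivariant
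modules on its total space. Many quotient maps in invariant theory
become principal bundles only after closed subsets of codimension at
least two are discarded. Hashimoto \cite{H3} showed that this is enough
if one works with reflexive modules.

Let $f:G\to H$ be an fpqc homomorphism of flat group schemes over a
scheme $S$, with kernel $N$. Consider a diagram of $G$-schemes
\begin{equation}\label{diagram.eq}
X\xleftarrow{\ i\ }U\xrightarrow{\ \rho\ }V\xrightarrow{\ j\ }Y,
\end{equation}
in which $N$ acts trivially on $Y$, $\rho$ is a principal $N$-bundle,
and $i$ and $j$ are open immersions whose complements have codimension
at least two. The main theorem of \cite{H3}, Theorem~11.2 there, states
that for locally Krull $X$ and $Y$ the functor
\[
i_*\rho^*j^*:\Refl(H,Y)\to\Refl(G,X)
\]
is a rank-preserving equivalence with quasi-inverse
$(j_*\rho_*i^*?)^N$, and that it gives $\Cl(H,Y)\cong\Cl(G,X)$.
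The purpose of this paper is to give a simple proof of this theorem
(Theorem~\ref{main.thm}).

\para
In \cite{H3} the theorem is deduced from two earlier results: the
extension of equivariant reflexive modules across codimension two
\cite[(5.31)]{H1}, and their descent along enriched principal bundles
\cite[(7.4)]{H2}. The first is formulated for sheaves on diagrams of
schemes. The second is proved on big fpqc sites, bounded in size by a
regular cardinal, and requires comparisons between several sites.
The obstacles to a direct proof are that $i$, $j$ and $\rho$ need not be
quasi-compact, that $G\times X$ need not be locally Krull, and that
reflexive modules need not be finitely generated. In particular, the
usual theorems on quasi-coherence and base change of direct images do
not apply as they stand.

\para
We replace this theory by two observations. First, a reflexive module
over a Krull domain $A$ is an intersection
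\[
M=M_a\cap M_{P_1}\cap\cdots\cap M_{P_k},
\]
where $a\neq0$ is chosen so that $M_a$ is free, and $P_1,\ldots,P_k$ are
the height one primes containing $a$. Each term is free over a
localization of $A$. As there are finitely many terms, the formula may
be tensored with any flat $A$-algebra, Krull or not. This one formula
gives the base change of duals, the ascent of reflexivity, and the
quasi-coherence and base change of $i_*$.

Second, both halves of (\ref{diagram.eq}) have the same form. The map
$j\rho$ is a principal $N$-bundle over an open subset of $Y$, and $i$ is
a principal bundle under the trivial group over an open subset of $X$.
So one equivariant argument suffices. In it we descend and extend the
underlying module first, ignoring the rest of the action. The
linearization then descends along $G\times U\to H\times Y$ by one line
of computation.

\para
The theorem, and the plan of combining descent with extension across
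codimension two, are Hashimoto's. From \cite{H1,H2,H3} we use only the
definitions. For class groups in the affine case there is earlier work
of Waterhouse \cite{Wa}. Direct proofs are known in special cases:
see Hashimoto--Nakajima \cite[Theorem~2.4]{HN} for finite groups without
pseudoreflections, and Hashimoto--Kobayashi \cite[section~2]{HK} for
affine schemes and groups over a field.

The description of the bidual of a lattice is classical
\cite[Chapter~VII, \S4]{Bo}, \cite{Fo}. So is the use of finite
intersections to extend divisorial ideals along flat maps
\cite[Chapter~VII, \S1]{Bo}, which is the model for our first
observation. We do not claim the statements of
section~\ref{reflexive.sec} as new (cf.~\cite[section~5]{H1}), but we
prove all of them. Reading an $N$-linearization as a descent datum is
standard, see \cite[Theorem~4.46]{Vi} and \cite[section~2.4]{Ha}. Our
computation with linearizations is an explicit form of the familiar
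isomorphism of quotient stacks $[U/G]\cong[V/H]$.

\para
Section~\ref{actions.sec} fixes the notation and recalls Grothendieck's
descent theorem. Section~\ref{reflexive.sec} contains the commutative
algebra. The theorem is proved in section~\ref{main.sec}.

\section{Actions and descent}\label{actions.sec}

\para\label{descent.par}
A morphism $q:T'\to T$ is {\em fpqc} if it is faithfully flat and every
quasi-compact open subset of $T$ is the image of a quasi-compact open
subset of $T'$. Such morphisms are stable under composition and base
change, hence under products. We suppress the canonical isomorphisms
between iterated inverse images.

Let $q:T'\to T$ be any morphism, and let $\cF,\cG$ be quasi-coherent on
$T$. We say that $\theta:q^*\cF\to q^*\cG$ is {\em constant along $q$}
if $z^*\theta=z'^*\theta$ for all morphisms $z,z':Z\to T'$ with
$qz=qz'$. For fpqc $q$, Grothendieck's descent theorem
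\cite[Theorems~4.23 and~2.55]{Vi} asserts the following.
\begin{enumerate}
\item[\bf 1] The functor $q^*$ maps $\Hom(\cF,\cG)$ bijectively onto the
set of homomorphisms which are constant along $q$.
\item[\bf 2] Let $\cM$ be quasi-coherent on $T'$. Suppose that for
$z,z'$ as above we are given isomorphisms
$\sigma_{z',z}:z^*\cM\to z'^*\cM$, compatible with change of $Z$, such
that $\sigma_{z'',z'}\sigma_{z',z}=\sigma_{z'',z}$. Then there are a
quasi-coherent $\cF$ on $T$ and an isomorphism $\cM\cong q^*\cF$ under
which each $\sigma_{z',z}$ is the identity.
\item[\bf 3] A morphism of schemes $h:T'\to W$ such that $hz=hz'$ for
all such $z,z'$ factors uniquely through $q$.
\end{enumerate}

\para
Fix a base scheme $S$. Products without a subscript are over $S$, and
the points in formulas for group actions have values in an arbitrary
$S$-scheme. Let an $S$-group scheme $G$ act on $X$, and let
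$\alpha,p:G\times X\to X$ be the action and the projection. They differ
by the automorphism $(g,x)\mapsto(g,gx)$, so both are flat if $G$ is
flat over $S$.

A {\em $G$-linearization} of a quasi-coherent module $\cM$ is an
isomorphism $\phi:p^*\cM\to\alpha^*\cM$ whose inverse images
$\phi_{g,x}:x^*\cM\to(gx)^*\cM$ satisfy
\begin{equation}\label{cocycle.eq}
\phi_{g'g,x}=\phi_{g',gx}\,\phi_{g,x}.
\end{equation}
This forces $\phi_{1,x}=\id$. Linearized modules and the homomorphisms
commuting with the linearizations form the category $\Qch(G,X)$ of
quasi-coherent $(G,\cO_X)$-modules.

\para\label{bundle.par}
From now on, $f:G\to H$ is an fpqc homomorphism between flat $S$-group
schemes, and $N=\Ker f$. Then $N\to S$ is a base change of $f$, so it is
flat. By (\ref{descent.par}),~{\bf 3}, a $G$-scheme on which $N$ acts
trivially is the same thing as an $H$-scheme.

A {\em principal $N$-bundle} is an $N$-invariant morphism $\rho:U\to V$
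which becomes the trivial bundle $N\times V'\to V'$ after an fpqc base
change $V'\to V$. For such a morphism,
\begin{equation}\label{torsor.eq}
N\times U\to U\times_VU,\qquad(n,u)\mapsto(nu,u)
\end{equation}
is an isomorphism \cite[Proposition~4.43]{Vi}. Moreover, $\rho$ is fpqc.
Indeed, it is flat because its base change to $V'$ is, and the other
conditions hold because $V'\to V$ factors through $\rho$.

\para\label{invariance.par}
Let $\pi:U\to Y$ be a $G$-morphism, where $N$ acts trivially on $Y$.
If $\psi$ is an $H$-linearization of $\cN$, then $(f\times\pi)^*\psi$ is
a $G$-linearization of $\pi^*\cN$. This defines
$\pi^*:\Qch(H,Y)\to\Qch(G,U)$.

For $(\cM,\phi)\in\Qch(G,U)$, the sheaf $(\pi_*\cM)^N$ consists of the
local sections $s$ of $\pi_*\cM$ such that
$\phi_{n,u}(u^*s)=(nu)^*s$ for all points $n$ of $N$ and $u$ of the
domain of $s$. Its $H$-linearization is the one induced by $\phi$, that
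is, the one for which the evaluation map
\[
\pi^*\bigl((\pi_*\cM)^N\bigr)\to\cM
\]
is $G$-equivariant. In the cases that we need, we shall prove that
$(\pi_*\cM)^N$ is quasi-coherent and has exactly one such linearization.
When $N$ is trivial, this functor is the equivariant direct image
$\pi_*$.

\section{Reflexive modules and flat base change}\label{reflexive.sec}

\para
Let $A$ be a Krull domain with field of fractions $K$, and let
$\Sigma(A)$ be the set of its primes of height at most one. The letter
$P$ always denotes an element of $\Sigma(A)$, and $\otimes$ between
$A$-modules means $\otimes_A$. We use the following facts
\cite[section~12]{Ma}. Each $A_P$ is a discrete valuation ring or $K$;
we have $A=\bigcap_PA_P$; a nonzero element lies in only finitely many
$P$; and every nonzero localization of $A$ is a Krull domain.

Let $E$ be a finite-dimensional $K$-vector space, and $F$ the $A$-span
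of a basis. A submodule $L\subset E$ is a {\em lattice} if
$aF\subset L\subset a^{-1}F$ for some nonzero $a\in A$. This notion does
not depend on $F$. We then have $L_a=F_a$, and every $L_P$ is finite
free. The dual $L^*=\Hom_A(L,A)$ is a lattice in $E^*=\Hom_K(E,K)$.

As in \cite{H1}, an $A$-module $M$ is {\em reflexive} if it embeds in a
finitely generated module and $M\to M^{**}$ is bijective. Equivalently,
$M$ is a lattice in $M\otimes K$ and $M=M^{**}$. Its {\em rank} is
$\dim_KM\otimes K$.

\begin{lemma}\label{finite.lem}
Let $0\neq a\in A$. For each $P$, let $M(P)$ be an $A_P$-lattice in $E$,
and assume that $M(P)=F_P$ whenever $a\notin P$. Then
$M=\bigcap_PM(P)$ is a lattice, and for every flat $A$-algebra $B$ we
have
\begin{equation}\label{finite.eq}
M\otimes B=(F_a\otimes B)\cap\bigcap_{P\ni a}(M(P)\otimes B)
\qquad\text{in }E\otimes B.
\end{equation}
\end{lemma}

\begin{proof}
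Only finitely many $P$ contain $a$. So for large $e$ we have
$a^eF_P\subset M(P)\subset a^{-e}F_P$ for all $P$, and hence
$a^eF\subset M\subset a^{-e}F$. Since $A_a$ is Krull,
$\bigcap_{P\not\ni a}F_P=F_a$. This gives (\ref{finite.eq}) for $B=A$,
and a flat base change preserves finite intersections of submodules.
\end{proof}

\begin{lemma}\label{dual.lem}
Let $L$ be a lattice in $E$.
\begin{enumerate}
\item[\bf 1] For every flat $A$-algebra $B$, the map
$L^*\otimes B\to\Hom_A(L,B)$ is bijective.
\item[\bf 2] $L^{**}=\bigcap_PL_P$. In particular, $L$ is reflexive if
and only if $L=\bigcap_PL_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1}. Take $a\neq0$ with $L_a=F_a$. Since $A=\bigcap_PA_P$, we have
$L^*=\bigcap_P(L_P)^*$, where the duals on the right are over $A_P$.
Lemma~\ref{finite.lem} applies to this intersection. As $B$ is
torsion-free over $A$, the module $\Hom_A(L,B)$ embeds in
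$\Hom_K(E,K\otimes B)=E^*\otimes B$, and its image contains
$L^*\otimes B$. Since $L_a$ and $L_P$ are finite free, localizing a
homomorphism shows that the image lies in $(F^*)_a\otimes B$ and in each
$(L_P)^*\otimes B$. By (\ref{finite.eq}), it equals $L^*\otimes B$.

{\bf 2}. Taking $B=A_P$ in {\bf 1}, we get $(L^*)_P=(L_P)^*$. Hence
$L^{**}=\bigcap_P((L^*)_P)^*=\bigcap_PL_P$.
\end{proof}

\begin{lemma}\label{flat.lem}
Let $B,B_1,\ldots,B_k$ be Krull domains which are flat $A$-algebras.
\begin{enumerate}
\item[\bf 1] If $M$ is as in {\rm Lemma~\ref{finite.lem}}, then
$M\otimes B$ is a reflexive $B$-module. This applies to every reflexive
$A$-module $M$, with $M(P)=M_P$.
\item[\bf 2] Assume that $\prod_\nu B_\nu$ is faithfully flat over $A$.
If $M$ is an $A$-module such that $M\otimes B_\nu$ is a reflexive
$B_\nu$-module for each $\nu$, then $M$ is reflexive.
\end{enumerate}
\end{lemma}

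\begin{proof}
Note that a flat homomorphism between domains is injective.

{\bf 1}. Since $M$ is a lattice, so is $M\otimes B$. Each term $M'$ on
the right of (\ref{finite.eq}) is finite free over a localization of
$B$, so $M'=\bigcap_{Q\in\Sigma(B)}M'_Q$. Thus
$\bigcap_Q(M\otimes B)_Q$ lies in every $M'$, and hence equals
$M\otimes B$. Now apply Lemma~\ref{dual.lem},~{\bf 2}.

{\bf 2}. The module $M$ embeds in $\prod_\nu M\otimes B_\nu$, so it is
torsion-free. The space $E=M\otimes K$ has finite dimension, equal to
the rank of $M\otimes B_1$. Choose $F$ inside $M$. Let $\mathcal R$ be
the family of rings $(B_\nu)_Q$ with $1\leq\nu\leq k$ and
$Q\in\Sigma(B_\nu)$. For $L=M$ and for $L=F$ we have
\begin{equation}\label{test.eq}
L=\{x\in E\mid x\otimes1\in L\otimes R\text{ for all }R\in\mathcal R\}.
\end{equation}
This is because $L\otimes B_\nu=\bigcap_QL\otimes(B_\nu)_Q$, and
$E/L\to\prod_\nu(E/L)\otimes B_\nu$ is injective by faithful flatness.

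We have $M\otimes R=F\otimes R$ for all but finitely many
$R\in\mathcal R$, since the $M\otimes B_\nu$ are lattices. An exceptional
$R=(B_\nu)_Q$ cannot contain $K$, so $Q$ contains a nonzero element of
$A$. A power of this element multiplies $M\otimes R$ into $F\otimes R$.
Let $a$ be the product of these powers. Then $aM\subset F$ by
(\ref{test.eq}) for $L=F$, and $M$ is a lattice.

By going-down, $Q\cap A\in\Sigma(A)$ for every $Q\in\Sigma(B_\nu)$.
So (\ref{test.eq}) for $L=M$ gives $\bigcap_PM_P\subset M$, and $M$ is
reflexive.
\end{proof}

\para
A {\em chart} of a scheme is an affine open subset whose coordinate ring
is a Krull domain. A scheme $X$ is {\em locally Krull} if it is covered
by charts. The charts then form a basis of its topology. An open subset
is {\em large} if it contains every point $x$ with
$\dim\cO_{X,x}\leq1$.

A quasi-coherent module on $X$ is {\em reflexive} if its module of
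sections over every chart is reflexive. Its rank is a locally constant
function on $X$. If $G$ acts on $X$, we write $\Refl(G,X)$ for the full
subcategory of $\Qch(G,X)$ of reflexive modules, and $\Refl_r(G,X)$ for
that of reflexive modules of constant rank $r$.

\begin{corollary}\label{flat.cor}
Let $t:T\to X$ be a flat morphism of locally Krull schemes, and let
$\cN$ be quasi-coherent on $X$. If $\cN$ is reflexive, then so is
$t^*\cN$, and its rank at $z$ is the rank of $\cN$ at $t(z)$. If $t$ is
fpqc and $t^*\cN$ is reflexive, then so is $\cN$.
\end{corollary}

\begin{proof}
A chart of $T$ is a finite union of charts each of which maps into a
chart of $X$. Apply Lemma~\ref{flat.lem},~{\bf 1} to each of them, and
then {\bf 2} to their union. The assertion on ranks is clear. If $t$ is
fpqc, then a chart of $X$ is the image of a finite union of charts of
$T$, and Lemma~\ref{flat.lem},~{\bf 2} applies.
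\end{proof}

\begin{proposition}\label{extension.prop}
Let $X$ be locally Krull, and $i:U\hookrightarrow X$ a large open subset.
\begin{enumerate}
\item[\bf 1] If $\cM$ is reflexive on $U$, then $i_*\cM$ is
quasi-coherent and reflexive.
\item[\bf 2] Let $\cN$ be reflexive on $X$, let $t:T\to X$ be any flat
morphism of schemes, and let $i_T:t^{-1}(U)\hookrightarrow T$ be the
inclusion. Then $t^*\cN\to(i_T)_*i_T^*t^*\cN$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $X=\Spec A$ is a chart. Let $\cM$ be reflexive on
$U$, with generic stalk $E$, and set $M=\Gamma(U,\cM)$. As
$U\supset\Sigma(A)$, Lemma~\ref{dual.lem},~{\bf 2} on the charts of $U$
gives $M=\bigcap_P\cM_P$. Choose $a\neq0$ such that $D(a)\subset U$ and
$\Gamma(D(a),\cM)=F_a$. Then we are in the situation of
Lemma~\ref{finite.lem}, with $M(P)=\cM_P$.

Let $B$ be a flat $A$-algebra, and let $\cM_B$ be the inverse image of
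$\cM$ on $U_B=U\times_X\Spec B$. We claim that the canonical map
\begin{equation}\label{base-change.eq}
M\otimes B\to\Gamma(U_B,\cM_B)
\end{equation}
is bijective. Restriction to the generic fiber $\Spec(K\otimes B)$ gives
a map $\Gamma(U_B,\cM_B)\to E\otimes B$. It is injective, because
$\Gamma(W,\cM)\otimes B\to E\otimes B$ is injective for every chart $W$
of $U$. Its composite with (\ref{base-change.eq}) is the inclusion of
$M\otimes B$. Since $\Spec A_a$ and each $\Spec A_P$ map into $U$, it
factors through $F_a\otimes B$ and through each $\cM_P\otimes B$. By
(\ref{finite.eq}), its image is $M\otimes B$. This proves the claim.

Taking $B=A_c$ for $c\in A$, we see that $i_*\cM$ is the sheaf
associated with $M$. The module $M$ is reflexive by
Lemma~\ref{flat.lem},~{\bf 1} with $B=A$. This proves {\bf 1}.
For $\cM=i^*\cN$ we have $M=\bigcap_P\cN_P=\Gamma(X,\cN)$. So the claim,
applied to the affine open subsets $\Spec B$ of $T$, is {\bf 2}.
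\end{proof}

\begin{corollary}\label{hom.cor}
In {\rm Proposition~\ref{extension.prop},~{\bf 2}}, let $q:T'\to T$ be
the composite of an fpqc morphism $T'\to t^{-1}(U)$ with $i_T$. For
every quasi-coherent $\cF$ on $T$, the functor $q^*$ maps
$\Hom(\cF,t^*\cN)$ bijectively onto the set of homomorphisms
$q^*\cF\to q^*t^*\cN$ which are constant along $q$.
\end{corollary}

\begin{proof}
By the proposition and adjunction,
$\Hom(\cF,t^*\cN)=\Hom(i_T^*\cF,i_T^*t^*\cN)$. Now apply
(\ref{descent.par}),~{\bf 1}.
\end{proof}

\para\label{class.par}
Let $X$ be locally Krull, and let $\cL$ be a quasi-coherent module whose
sections over each chart form a lattice modulo torsion. A homomorphism
into a flat algebra kills torsion. So Lemma~\ref{dual.lem} shows that
the dual sheaf $\cL^*$ is quasi-coherent and again of this kind, and
that the canonical map
\begin{equation}\label{dual.eq}
t^*(\cL^*)\to(t^*\cL)^*
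\end{equation}
is an isomorphism for every flat $t:T\to X$. Moreover, $\cL^{**}$ is
reflexive by Lemma~\ref{dual.lem},~{\bf 2} and
Lemma~\ref{flat.lem},~{\bf 1}.

Suppose that $G$ acts on $X$. By (\ref{dual.eq}) for $t=p,\alpha$, the
inverse transpose of a $G$-linearization of $\cL$ is a $G$-linearization
of $\cL^*$. The {\em equivariant class group} $\Cl(G,X)$ is the set of
isomorphism classes in $\Refl_1(G,X)$, with the addition
$[\cM]+[\cM']=[(\cM\otimes_{\cO_X}\cM')^{**}]$.

Let $\pi:U\to Y$ as in (\ref{invariance.par}) be a flat morphism of
locally Krull schemes. The canonical maps (\ref{dual.eq}) are defined
for all morphisms and modules, are natural in the module, and are
compatible with composition. Hence for an $H$-linearized $\cL$ on $Y$,
the isomorphism $\pi^*(\cL^*)\cong(\pi^*\cL)^*$ is $G$-equivariant.
Using this twice, for $\cN,\cN'\in\Refl(H,Y)$ we get
\[
\pi^*\bigl((\cN\otimes_{\cO_Y}\cN')^{**}\bigr)\cong
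(\pi^*\cN\otimes_{\cO_U}\pi^*\cN')^{**}
\]
in $\Refl(G,U)$. So $\pi^*:\Cl(H,Y)\to\Cl(G,U)$ is a homomorphism.

\section{Reflexive modules and class groups of rational almost principal
bundles}\label{main.sec}

\begin{definition}[{\cite{H3}}]
A diagram (\ref{diagram.eq}) of $G$-schemes and $G$-morphisms is a
{\em $G$-enriched rational almost principal $N$-bundle} if $N$ acts
trivially on $Y$, the morphisms $i$ and $j$ are open immersions with
large images, and $\rho$ is a principal $N$-bundle.
\end{definition}

We first treat the case $X=U$.

\begin{proposition}\label{half.prop}
Let $U\xrightarrow{\rho}V\xrightarrow{j}Y$ be as in the definition, with
$U$ and $Y$ locally Krull, and set $\pi=j\rho$. Then
$\pi^*:\Refl(H,Y)\to\Refl(G,U)$ is an equivalence with quasi-inverse
$(\pi_*?)^N$. It induces equivalences $\Refl_r(H,Y)\cong\Refl_r(G,U)$
and a group isomorphism $\Cl(H,Y)\cong\Cl(G,U)$.
\end{proposition}

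\begin{proof}
The morphism $\pi$ is flat by (\ref{bundle.par}), so $\pi^*$ preserves
reflexivity by Corollary~\ref{flat.cor}. For $m=0,1,2$, the morphism
\[
q_m=f^m\times\pi:G^m\times U\to H^m\times Y
\]
is fpqc onto $H^m\times V$. The projection and the iterated action
$H^m\times Y\to Y$ are flat, and the inverse image of $V$ under either
of them is $H^m\times V$. So Corollary~\ref{hom.cor} applies to $q_m$,
with either of these maps as $t$.

\smallskip
{\em Step 1: $\pi^*$ is essentially surjective.}
Let $(\cM,\phi)\in\Refl(G,U)$. By (\ref{torsor.eq}) and
(\ref{cocycle.eq}), the maps $\sigma_{nu,u}=\phi_{n,u}$, for $n$ in $N$,
satisfy the hypothesis of (\ref{descent.par}),~{\bf 2} for $\rho$. So
$\cM$ descends to a quasi-coherent module $\cN_0$ on $V$. It is
reflexive by Corollary~\ref{flat.cor}, and $\cN=j_*\cN_0$ is reflexive
by Proposition~\ref{extension.prop}. Thus we may assume that
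$\cM=\pi^*\cN$ and that $\phi_{n,u}=\id$ for all $n$ in $N$. As
$\pi(gu)=f(g)\pi(u)$, we may regard $\phi$ as an isomorphism
$q_1^*p^*\cN\to q_1^*\alpha^*\cN$, where now $p,\alpha:H\times Y\to Y$.

Suppose that $q_1(g,u)=q_1(g',u')$. Then $u'=nu$ for some $n$ in $N$.
Since $f(g)=f(g')$, the point $n'=g'ng^{-1}$ also lies in $N$. By
(\ref{cocycle.eq}),
\[
\phi_{g',u'}=\phi_{g',nu}\,\phi_{n,u}=\phi_{g'n,u}
=\phi_{n'g,u}=\phi_{n',gu}\,\phi_{g,u}=\phi_{g,u}.
\]
So $\phi$ and $\phi^{-1}$ are constant along $q_1$. By
Corollary~\ref{hom.cor}, they come from mutually inverse homomorphisms
on $H\times Y$. In particular, $\phi=q_1^*\psi$ for a unique isomorphism
$\psi:p^*\cN\to\alpha^*\cN$. Condition (\ref{cocycle.eq}) for $\psi$ is
an equality of two homomorphisms on $H^2\times Y$. It holds after
applying $q_2^*$, and hence holds by Corollary~\ref{hom.cor}. Thus
$(\cM,\phi)=\pi^*(\cN,\psi)$.

\smallskip
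{\em Step 2: $\pi^*$ is fully faithful.}
Let $(\cN,\psi)$ and $(\cN',\psi')$ be in $\Refl(H,Y)$, and let
$\theta:\pi^*\cN\to\pi^*\cN'$ be $G$-equivariant. For both modules,
$\phi_{n,u}=\id$ when $n$ is in $N$. So $(nu)^*\theta=u^*\theta$, that
is, $\theta$ is constant along $\pi=q_0$. By Corollary~\ref{hom.cor},
$\theta=\pi^*\theta_0$ for a unique $\theta_0:\cN\to\cN'$. The equality
$(\alpha^*\theta_0)\psi=\psi'(p^*\theta_0)$ holds after applying
$q_1^*$. So it holds, and $\theta_0$ is $H$-equivariant.

\smallskip
{\em Step 3: the quasi-inverse.}
By Step~1, it suffices to compute $(\pi_*?)^N$ on $\pi^*(\cN,\psi)$.
Let $W\subset Y$ be open. By (\ref{torsor.eq}), a section of $\pi^*\cN$
over $\pi^{-1}(W)$ is $N$-invariant exactly when it is constant along
$\pi$. Corollary~\ref{hom.cor}, with $T=W$ and $\cF=\cO_W$, therefore
shows that the natural map $\cN\to(\pi_*\pi^*\cN)^N$ is an isomorphism.
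It identifies the evaluation map of (\ref{invariance.par}) with the
identity of $\pi^*\cN$. An $H$-linearization $\psi'$ of $\cN$ makes this
map equivariant if and only if $q_1^*\psi'=q_1^*\psi$, that is, if and
only if $\psi'=\psi$. So $(\pi_*?)^N$ is a well-defined functor
$\Refl(G,U)\to\Refl(H,Y)$, and is quasi-inverse to $\pi^*$.

\smallskip
{\em Step 4: ranks and class groups.}
The rank is locally constant, and $\pi(U)$ is dense in $Y$. So by
Corollary~\ref{flat.cor}, $\cN$ has constant rank $r$ if and only if
$\pi^*\cN$ has. For $r=1$ we obtain a bijection $\Cl(H,Y)\to\Cl(G,U)$,
which is a homomorphism by (\ref{class.par}).
\end{proof}

\begin{theorem}[{Hashimoto \cite[Theorem~11.2]{H3}}]\label{main.thm}
Let $S$ be a scheme, and $f:G\to H$ an fpqc homomorphism of flat
$S$-group schemes with kernel $N$. Suppose that {\rm(\ref{diagram.eq})}
is a $G$-enriched rational almost principal $N$-bundle, with $X$ and $Y$
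locally Krull. Then the functors
\begin{align*}
i_*\rho^*j^*&:\Refl(H,Y)\to\Refl(G,X),\\
(j_*\rho_*i^*?)^N&:\Refl(G,X)\to\Refl(H,Y)
\end{align*}
are mutually quasi-inverse equivalences. They restrict to equivalences
$\Refl_r(H,Y)\cong\Refl_r(G,X)$ for all $r\geq0$, and induce a group
isomorphism $\Cl(H,Y)\cong\Cl(G,X)$.
\end{theorem}

\begin{proof}
Being open in $X$, the scheme $U$ is locally Krull. Apply
Proposition~\ref{half.prop} to $(f,\rho,j)$, and then to
$(\id_G,\id_U,i)$, for which the kernel is trivial. We obtain
equivalences
\[
\Refl(H,Y)\xrightarrow{\ \rho^*j^*\ }\Refl(G,U)
\xleftarrow{\ i^*\ }\Refl(G,X)
\]
with quasi-inverses $(j_*\rho_*?)^N$ and $i_*$, respectively. Both
respect ranks and induce isomorphisms of class groups. Composing them,
we get the theorem.
\end{proof}

\begin{remark}
When $V=Y$, Steps~1--3 can be carried out for all quasi-coherent modules
on arbitrary schemes, with (\ref{descent.par}),~{\bf 1} in place of
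Corollary~\ref{hom.cor}. They then prove the enriched descent
equivalence $\Qch(H,V)\cong\Qch(G,U)$ of \cite{H2} for fpqc $f$. The
introduction of \cite{H2} anticipates a direct proof when $G$ is flat,
quasi-compact and quasi-separated. The argument above needs neither of
the last two conditions.
\end{remark}

\end{document}
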